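\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\nn}{\mathbf{n}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Pleijel's theorem in Carnot groups]{Pleijel's nodal domain theorem in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove \emph{Pleijel's nodal domain theorem} for the sub-Laplacian of every Carnot group of topological dimension $N\geq 2$:
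\[
\limsup_{k\to\infty}\frac{\nu_k}{k}\leq \min\{0.84,\;3\cdot 0.77^N\}.
\]
Here $\nu_k$ is the number of nodal domains of a $k$-th Dirichlet eigenfunction on an open set of finite measure. By a reduction due to Frank and Helffer, the same bound holds on every closed equiregular sub-Riemannian manifold of dimension $N$. In the first Heisenberg group $\He^1$, and on contact $3$-manifolds, Pleijel's theorem was known only under the assumption of Pansu's isoperimetric conjecture. The proof rests on two inequalities which are established in dimension three and then carried to higher dimensions by slicing. One is a convolution estimate for functions whose supports have finite measure. The other comes from a Loomis-Whitney inequality and reads, in $\He^1$,
\[
P(E)^4\geq \tfrac{7}{15}\pi^4|E|^3.
\]
Its extension to $\He^n$ attains the constant conjectured by Pansu up to a factor that tends to $1$ as $n\to\infty$.
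\end{abstract}

\maketitle

\section{Introduction}

By Courant's theorem, an eigenfunction for the $k$-th Dirichlet eigenvalue of a bounded domain in $\R^N$ has at most $k$ nodal domains. Pleijel \cite{Pl} showed in 1956 that, in the plane, the number $\nu_k$ of nodal domains is eventually smaller by a fixed factor:
\begin{equation}\label{eq:Pleijel}
\limsup_{k\to\infty}\frac{\nu_k}{k}\leq \frac{4}{j_0^2}=0.69\ldots
\end{equation}
Throughout, $j_\alpha$ is the first positive zero of the Bessel function $J_\alpha$. B\'erard and Meyer \cite{BM} obtained the corresponding result, with a constant less than $1$, on closed Riemannian manifolds of every dimension $N\geq2$. The proofs compare Weyl's law with the sharp Faber-Krahn inequality, and so they rely on the solution of the Euclidean isoperimetric problem.

This paper is about \eqref{eq:Pleijel} for sub-Laplacians. Their nodal sets were studied by Eswarathasan and Letrouit \cite{EL}, and the validity of Pleijel's theorem was investigated by Frank and Helffer \cite{FH}. They reduced the problem on equiregular sub-Riemannian manifolds to an inequality between two constants attached to a Carnot group. The sharp Faber-Krahn constant is not known in any non-abelian Carnot group, and the inequality has been verified only for special families. We prove it for all Carnot groups of dimension at least two.

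The strategy is taken from the work of F\"assler and Pinamonti \cite{FP} on Loomis-Whitney inequalities in Heisenberg groups. They treat $\He^1$ by means of point-line incidences in the plane, and they reach $\He^n$ by freezing variables and applying the inequalities of Minkowski and H\"older. Neither eigenfunctions nor the values of the constants are considered in \cite{FP}. Here the constants are the whole issue, and we will see that both steps can be performed with small enough losses.

\subsection{Carnot groups}\label{ss:Carnot}
A \emph{Carnot group} $\G$ is a connected and simply connected Lie group whose Lie algebra has a stratification $V_1\oplus\cdots\oplus V_m$, that is, $[V_1,V_i]=V_{i+1}$ with $V_{m+1}=\{0\}$. We fix a scalar product on $V_1$, an orthonormal basis $X_1,\ldots,X_r$ of $V_1$, viewed as left-invariant vector fields, and a Haar measure $|\cdot|$. We write
\[
N=\dim\G,\qquad Q=\sum_i i\dim V_i,\qquad \nabla f=(X_1f,\ldots,X_rf),\qquad L=-\sum_jX_j^2 .
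\]
Convolution is defined by $f*g(x)=\int f(y)g(y^{-1}x)\,dy$. All functions are real-valued unless they are Fourier transforms or exponentials.

The main example is the \emph{Heisenberg group} $\He^n$. This is $\R^n\times\R^n\times\R$ with Lebesgue measure, the product
\[
(x,y,t)\cdot(x',y',t')=\big(x+x',\,y+y',\,t+t'+\tfrac12(x\cdot y'-y\cdot x')\big),
\]
and the orthonormal fields $X_j=\partial_{x_j}-\frac{y_j}{2}\partial_t$ and $Y_j=\partial_{y_j}+\frac{x_j}{2}\partial_t$. In $\He^1$ we omit the index.

For an open set $\Omega\subset\G$, let $S_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in the norm $(\|f\|_2^2+\|\nabla f\|_2^2)^{1/2}$. If $0<|\Omega|<\infty$, the form $\|\nabla f\|_2^2$ on $S_0(\Omega)$ defines an operator with discrete spectrum $\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\cdots$, see Lemma \ref{l:Weyl}. Its eigenfunctions $u$ are smooth in $\Omega$ by H\"ormander's theorem. The \emph{nodal domains} of $u$ are the components of $\{u\neq0\}$, and $\nu_k$ denotes the largest number of nodal domains of an eigenfunction with eigenvalue $\lambda_k(\Omega)$.

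The heat semigroup of $\G$ has the form $e^{-tL}f=f*p_t$, where $p_t$ is a smooth symmetric probability density and $p_t(0)=t^{-Q/2}p_1(0)$, see \cite{Fo}. The \emph{Weyl constant}, the \emph{Faber-Krahn constant} and the \emph{Pleijel constant} of $\G$ are
\[
\calW(\G)=\frac{p_1(0)}{\Gamma(\frac Q2+1)},\qquad
\calF(\G)=\inf_{\Omega}\lambda_1(\Omega)^{Q/2}|\Omega|,\qquad
\gamma(\G)=\frac{1}{\calW(\G)\calF(\G)}.
\]
The infimum is over open sets of positive and finite measure. The number $\gamma(\G)$ does not depend on the choice of Haar measure. The Euclidean Faber-Krahn inequality gives $\gamma(\R)=1$, $\gamma(\R^2)=4/j_0^2$ and $\gamma(\R^3)=9/(2\pi^2)$.

\subsection{Pleijel's theorem in Carnot groups and on manifolds}
The inequality needed for Pleijel's argument is $\gamma(\G)<1$. This is our main result.

\begin{thm}\label{t:main}
Let $\G$ be a Carnot group of dimension $N\geq2$, with any scalar product on its first layer. Then
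\[
\gamma(\G)\leq\gamma_N:=\min\{0.84,\;3\cdot0.77^N\}.
\]
\end{thm}

\begin{thm}[Pleijel's theorem for sub-Laplacians]\label{t:nodal}
Let $N\geq2$. The bound
\[
\limsup_{k\to\infty}\frac{\nu_k}{k}\leq\gamma_N<1
\]
holds for the Dirichlet eigenfunctions on every nonempty open set of finite measure in an $N$-dimensional Carnot group. It also holds for the eigenfunctions of every equiregular sub-Laplacian on a closed connected $N$-dimensional manifold.
\end{thm}

In particular, equality in Courant's bound can occur for only finitely many $k$. We prove the first part of Theorem \ref{t:nodal} in full. The second part combines Theorem \ref{t:main} with the reduction in \cite{FH}, which is stated in Section \ref{s:nodal} together with the definition of equiregularity. Manifolds that are not equiregular are not treated here.

Frank and Helffer proved that $\gamma(\He^n\times\R^k)<1$ with the possible exceptions
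\begin{equation}\label{eq:four}
\He^1,\qquad\He^2,\qquad\He^3,\qquad\He^1\times\R,
\end{equation}
and they showed that the exceptions would be removed by Pansu's isoperimetric conjecture. Qiu \cite{Qiu} extended their unconditional result to all but four groups of Heisenberg type. These arguments depend on explicit information about the group, such as the sharp Sobolev inequality of Jerison and Lee \cite{JL} and the formula for the heat kernel. To the best of our knowledge, the inequality $\gamma(\G)<1$ was open for the groups \eqref{eq:four}, and it was not known for all Carnot groups of any fixed dimension $N\geq3$. The case of $\He^1$ is the one that governs contact $3$-manifolds.

The decay in Theorem \ref{t:main} is not far from optimal: since $\gamma(\R^N)^{1/N}\to2/e=0.735\ldots$, the base $0.77$ cannot be lowered below $2/e$. The theorem also shows that P\'olya's inequality $\calW(\G)|\Omega|\lambda_k(\Omega)^{Q/2}\geq k$ holds for all $k\leq1/\gamma_N$.

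For $N\geq4$ we avoid isoperimetry altogether. The geometric input is the following estimate, whose constant depends on the group only through its dimension.

\begin{thm}\label{t:conv}
Let $\G$ be a connected, simply connected nilpotent Lie group of dimension $N\geq3$. If $f,g\in L^2(\G)$ vanish outside sets $A$ and $B$ of finite measure, respectively, then
\begin{equation}\label{eq:conv}
\|f*g\|_2^2\leq c_N\,|A|^{\frac12}|B|^{\frac12}\,\|f\|_2^2\,\|g\|_2^2,\qquad c_N:=0.366\Big(\frac{4}{3\sqrt3}\Big)^{N-3}.
\end{equation}
\end{thm}

With $(4/(3\sqrt3))^N$ in place of $c_N$, this follows from H\"older's inequality and the sharp Young inequality on nilpotent groups. The latter is due to Beckner \cite{Be} and Brascamp and Lieb \cite{BL} in $\R^N$, and to Klein and Russo \cite{KR} and Nielsen \cite{Ni} in the non-abelian case. That weaker constant would be enough for $\gamma(\G)<1$ when $N\geq5$, but not for $\He^1$ or the Engel group. The analogue of \eqref{eq:conv} for an interval in $\R$ was studied in \cite{GRR}.

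\subsection{Isoperimetric inequalities in $\He^n$}
Let $E\subset\G$ be a bounded open set with smooth boundary. Its \emph{horizontal perimeter} is
\[
P(E)=\int_{\partial E}\Big(\sum_j\langle X_j,\nn\rangle^2\Big)^{\frac12}\,d\calH^{N-1}.
\]
The outer unit normal $\nn$, the scalar product and the measure $\calH^{N-1}$ are Euclidean here. They can be computed in any global coordinates in which the Haar measure is Lebesgue measure. We write $\omega_d$ for the volume of the unit ball in $\R^d$.

\begin{thm}\label{t:iso}
Let $\G=\He^n\times\R^k$ with $n\geq1$ and $k\geq0$, so that $Q=2n+2+k$. Set $\theta:=7\pi^2/1920$. Then every bounded open set $E\subset\G$ with smooth boundary satisfies
\begin{equation}\label{eq:iso}
P(E)\geq Q\,(\theta\,\omega_Q)^{\frac1Q}\,|E|^{\frac{Q-1}{Q}}.
\end{equation}
In $\He^1$, this says that $P(E)^4\geq\frac7{15}\pi^4|E|^3$.
\end{thm}

Pansu \cite{Pa} proved the isoperimetric inequality in $\He^1$. His conjecture on the optimal set, see \cite{CDPT}, predicts that $\frac7{15}\pi^4=45.4\ldots$ can be replaced by $\frac{256}{27}\pi^2=93.5\ldots$. To deduce $\gamma(\He^1)<1$ by symmetrization one needs a constant larger than $38.0\ldots$, and the unconditional bound in \cite{FH} stays below this threshold. We do not prove Pansu's conjecture, but \eqref{eq:iso} is asymptotically sharp as $n\to\infty$, see Remark \ref{r:Pansu}. Loomis-Whitney inequalities in other step-two groups can be found in \cite{Zh,MZ}.

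\medskip

\textbf{Structure of the paper.} Section \ref{s:three} contains the three-dimensional cases of Theorems \ref{t:conv} and \ref{t:iso}. In Section \ref{s:higher}, both theorems are obtained in general by induction on the dimension. In Section \ref{s:FK}, we turn them into Faber-Krahn inequalities and prove Theorem \ref{t:main}. The application to nodal domains, Theorem \ref{t:nodal}, is given in Section \ref{s:nodal}.

\section{Inequalities in dimension three}\label{s:three}

\subsection{A Loomis-Whitney inequality in $\He^1$}
As in \cite{FP}, we consider the \emph{vertical projections} $\pi_1,\pi_2:\He^1\to\R^2$,
\[
\pi_1(x,y,t)=\big(y,\,t+\tfrac{xy}2\big),\qquad\pi_2(x,y,t)=\big(x,\,t-\tfrac{xy}2\big).
\]
The fibres of $\pi_1$ are the integral lines of $X$, and those of $\pi_2$ are the integral lines of $Y$. For a bounded open set $E$ with smooth boundary, let $n_i(w)$ be the number of components of $E\cap\pi_i^{-1}\{w\}$, and put
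\[
M_i:=\int_{\R^2}n_i(w)\,dw,\qquad i=1,2.
\]
Thus $M_i$ is the area of $\pi_i(E)$ counted with multiplicity. By Sard's theorem, almost every fibre meets $\partial E$ transversally, and then it does so in exactly $2n_i(w)$ points. Each $\pi_i$ becomes an orthogonal projection after a volume-preserving change of variables, see \eqref{eq:Phi} below. So the area formula gives
\begin{equation}\label{eq:Mi}
M_1=\frac12\int_{\partial E}|\langle X,\nn\rangle|\,d\calH^2,\qquad M_2=\frac12\int_{\partial E}|\langle Y,\nn\rangle|\,d\calH^2.
\end{equation}

\begin{thm}\label{t:LW}
Let $E\subset\He^1$ be a nonempty bounded open set with smooth boundary. Then
\[
|E|^3\leq\tfrac{15}{7}\,M_1^2M_2^2.
\]
\end{thm}

The proof counts pairs of points of $\pi_1(E)$ according to the line through them. This is a classical device of integral geometry, which Drury \cite{Dr} applied to the X-ray transform. The plain count gives the constant $3$, which is too large for our purposes. We improve it by inserting a weight of the form ``one minus a positive definite function'', in the spirit of Delsarte's linear programming bound \cite{De}.

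\begin{proof}[Proof of Theorem \ref{t:LW}]
We use the volume-preserving diffeomorphism $\Phi(x,y,t)=(x,y,t+\frac{xy}2)$ from \cite[Section 2]{FP}. It satisfies
\begin{equation}\label{eq:Phi}
\pi_1(\Phi(x,y,t))=(y,\,t+xy),\qquad\pi_2(\Phi(x,y,t))=(x,t).
\end{equation}
Let $A:=\pi_1(E)$ and $S_{x,t}:=\{y:\Phi(x,y,t)\in E\}$. For almost every $(x,t)$, the set $S_{x,t}$ is a disjoint union of $n_2(x,t)$ open intervals. Moreover,
\[
|A|\leq M_1\qquad\text{and}\qquad\int_{\R^2}|S_{x,t}|\,d(x,t)=|E|.
\]
We set $\alpha:=|E|/M_2$ and $\kappa:=5/\alpha$, and we estimate
\[
J:=\int_{\R^2}\int_{S_{x,t}}\int_{S_{x,t}}|y-y'|\,\big(1-\cos\kappa(y-y')\big)\,dy\,dy'\,d(x,t)
\]
from both sides. Note that the integrand is nonnegative.

For fixed $y\neq y'$, the linear map $(x,t)\mapsto(\sigma,\sigma')=(t+xy,\,t+xy')$ has Jacobian $|y-y'|$. If $y,y'\in S_{x,t}$, then $(y,\sigma)$ and $(y',\sigma')$ belong to $A$ by \eqref{eq:Phi}. Hence
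\begin{equation}\label{eq:Jup}
\begin{split}
J&\leq\int_A\int_A\big(1-\cos\kappa(y-y')\big)\,d(y,\sigma)\,d(y',\sigma')\\
&=|A|^2-\Big|\int_Ae^{i\kappa y}\,d(y,\sigma)\Big|^2\leq M_1^2.
\end{split}
\end{equation}

For the lower bound, we keep only those pairs $y,y'$ which lie in the same component of $S_{x,t}$. A component of length $a$ contributes
\[
\Psi(a):=2\int_0^a(a-s)\,s\,(1-\cos\kappa s)\,ds=\frac{a^3}{3}+\frac{2}{\kappa^3}\big(\kappa a+\kappa a\cos\kappa a-2\sin\kappa a\big).
\]
Since $\Psi''(a)=2a(1-\cos\kappa a)\geq0$, we have $\Psi(a)\geq\Psi(\alpha)+\Psi'(\alpha)(a-\alpha)$ for all $a\geq0$. Summing over the components and integrating in $(x,t)$, we obtain
\[
J\geq M_2\Psi(\alpha)+\Psi'(\alpha)\big(|E|-\alpha M_2\big)=M_2\Psi(\alpha).
\]
Now $\kappa\alpha=5$, $\cos5>0.2836$ and $\sin5<-0.9589$. Thus $5+5\cos5-2\sin5>25/3$, and
\[
\Psi(\alpha)\geq\Big(\frac13+\frac2{125}\cdot\frac{25}3\Big)\alpha^3=\frac7{15}\,\frac{|E|^3}{M_2^3}.
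\]
Together with \eqref{eq:Jup}, this proves the theorem.
\end{proof}

\begin{cor}\label{c:isoH1}
Theorem \ref{t:iso} holds for $\G=\He^1$.
\end{cor}

\begin{proof}
Rotations about the $t$-axis are automorphisms which preserve volume and perimeter and rotate the frame $X,Y$. The average of $|\cos\varphi|+|\sin\varphi|$ over all angles is $4/\pi$. So by \eqref{eq:Mi}, the average of $M_1+M_2$ over all rotated copies of $E$ equals $\frac2\pi P(E)$. For a suitable copy we therefore have $M_1M_2\leq(P(E)/\pi)^2$, and Theorem \ref{t:LW} yields $P(E)^4\geq\frac7{15}\pi^4|E|^3$. This is \eqref{eq:iso}, since $4^4\theta\omega_4=\frac7{15}\pi^4$.
\end{proof}

\subsection{Convolutions in dimension three}
We use the Fourier transform $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$.

\begin{lemma}\label{l:ball}
Let $f\in L^2(\R^3)$ be nonnegative and radial, and assume that it vanishes outside a ball $U$ centred at the origin. Then
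\[
\|\hat f\|_4^4\leq0.366\,|U|\,\|f\|_2^4.
\]
\end{lemma}

\begin{proof}
By scaling, we may take $U$ to be the unit ball. Let $\sigma_\rho$ be the uniform probability measure on the sphere $\{|x|=\rho\}$. As $f$ is radial, $\hat f(\xi)=\int_Uf(x)\,\widehat{\sigma_{|x|}}(\xi)\,dx$, and the functions $\widehat{\sigma_\rho}$ are real. By the Cauchy-Schwarz inequality,
\[
|\hat f(\xi)|^2\leq\|f\|_2^2\,\hat K(\xi),\qquad\text{where }K:=\int_0^14\pi\rho^2\,\sigma_\rho*\sigma_\rho\,d\rho.
\]
The measure $\sigma_\rho*\sigma_\rho$ has the density $(8\pi\rho^2|x|)^{-1}\1_{\{|x|<2\rho\}}$. Thus $K$ is the nonnegative integrable function
\[
K(x)=\Big(\frac1{2|x|}-\frac14\Big)\1_{\{|x|<2\}},
\]
and Plancherel's theorem gives
\begin{equation}\label{eq:K}
\|\hat f\|_4^4\leq\|f\|_2^2\int_U\int_UK(x-y)f(x)f(y)\,dx\,dy.
\end{equation}

We bound the double integral by Schur's test. Let $b:=2.025$, so that $b<\pi$ and $\sin b+b\cos b=0.010\ldots>0$. The function $\phi(x):=\sin(b|x|)/|x|$ is positive on $U$. It satisfies $-\Delta\phi=b^2\phi$ and
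\[
m:=\int_U\phi=\frac{4\pi}{b^2}(\sin b-b\cos b).
\]
For $|x|\leq1$, put
\[
v(x):=\int_UK(x-y)\phi(y)\,dy=\frac12\int_U\frac{\phi(y)}{|x-y|}\,dy-\frac m4.
\]
Then $-\Delta v=2\pi\phi$ in $U$. So $v-2\pi b^{-2}\phi$ is harmonic and radial in $U$, hence constant. By Newton's theorem $v=m/4$ on $\partial U$, and therefore
\[
v-\frac{2\pi}{b^2}\phi=\frac m4-\frac{2\pi}{b^2}\sin b=-\frac{\pi}{b^2}(\sin b+b\cos b)<0.
\]
Using $2f(x)f(y)\leq f(x)^2\phi(y)/\phi(x)+f(y)^2\phi(x)/\phi(y)$, we see that the double integral in \eqref{eq:K} is at most
\[
\int_Uf^2\,\frac v\phi\leq\frac{2\pi}{b^2}\|f\|_2^2=\frac{3}{2b^2}\,|U|\,\|f\|_2^2.
\]
Since $3/(2b^2)<0.366$, the proof is complete.
\end{proof}

To pass from $\R^3$ to $\He^1$, we recall Riesz's rearrangement inequality \cite[Theorem 3.7]{LL}: for nonnegative functions on $\R^d$, the integral $\iint f(x)g(y)h(x+y)\,dx\,dy$ does not decrease when $f,g,h$ are replaced by their symmetric decreasing rearrangements. Its use in the central variable of $\He^1$ is known, compare \cite{Ch2}.

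\begin{cor}\label{c:conv3}
Theorem \ref{t:conv} holds for $N=3$.
\end{cor}

\begin{proof}
Both sides of \eqref{eq:conv} scale in the same way under a change of Haar measure. So we may assume that $\G$ is $\R^3$ or $\He^1$ with Lebesgue measure, and that $f,g\geq0$. In both cases the product has the form $(z,t)\cdot(z',t')=(z+z',\,t+t'+\beta(z,z'))$ with $z,z'\in\R^2$. Let $h\geq0$ and $\|h\|_2=1$. Then
\[
\int_\G(f*g)\,h=\iint\Big[\iint f(z,t)\,g(z',t')\,h\big(z+z',t+t'+\beta(z,z')\big)\,dt\,dt'\Big]dz\,dz'.
\]
We apply Riesz's inequality with $d=1$ inside the brackets. The shift by $\beta(z,z')$ does not affect the rearrangement of $h(z+z',\cdot)$. So the integral is at most the Euclidean trilinear form of the Steiner symmetrizations of $f,g,h$ in the variable $t$. A second application of Riesz's inequality, with $d=3$, shows that
\[
\|f*g\|_{L^2(\G)}\leq\|f^\sharp*g^\sharp\|_{L^2(\R^3)},
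\]
where $f^\sharp$ and $g^\sharp$ are the symmetric decreasing rearrangements in $\R^3$. They vanish outside balls of volumes $|A|$ and $|B|$, respectively. Finally,
\[
\|f^\sharp*g^\sharp\|_2^2\leq\|\widehat{f^\sharp}\|_4^2\,\|\widehat{g^\sharp}\|_4^2\leq0.366\,|A|^{\frac12}|B|^{\frac12}\|f\|_2^2\|g\|_2^2
\]
by Plancherel's theorem, the Cauchy-Schwarz inequality and Lemma \ref{l:ball}.
\end{proof}

\section{Inequalities in higher dimensions}\label{s:higher}

Both inductions in this section slice the group into the cosets of a normal subgroup of codimension one. The first one also uses Beckner's sharp form of Young's inequality on the line \cite{Be,BL}, in the special case
\begin{equation}\label{eq:Young}
\|\varphi*\psi\|_{L^2(\R)}^2\leq\frac4{3\sqrt3}\,\|\varphi\|_{4/3}^2\,\|\psi\|_{4/3}^2.
\end{equation}
A similar slicing is used for Young's inequality in \cite{KR}. In our case the measures of the supports have to be carried through the induction.

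\begin{proof}[Proof of Theorem \ref{t:conv}]
The case $N=3$ is Corollary \ref{c:conv3}. Let $N\geq4$, and assume that the theorem holds in dimension $N-1$. We may suppose that $f,g\geq0$.

Choose a hyperplane in the Lie algebra of $\G$ that contains the commutator subalgebra, and a vector $Z$ outside this hyperplane. The hyperplane is the Lie algebra of a normal subgroup $\K$, which is simply connected and nilpotent of dimension $N-1$. The map $(s,h)\mapsto\exp(sZ)h$ is a diffeomorphism from $\R\times\K$ to $\G$. It takes $ds\,dh$ to the Haar measure of $\G$, for a suitable Haar measure $dh$ on $\K$. The automorphisms $\alpha_s(h):=\exp(-sZ)h\exp(sZ)$ are unipotent, so they preserve $dh$.

Write $f_s(h):=f(\exp(sZ)h)$ and $A_s:=\{h:\exp(sZ)h\in A\}$, and similarly for other functions and sets. The identity $k^{-1}\exp(uZ)h=\exp(uZ)\,\alpha_u(k)^{-1}h$ gives
\[
(f*g)_s=\int_\R\big(f_r\circ\alpha_{s-r}^{-1}\big)*g_{s-r}\,dr,
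\]
where the convolution on the right is taken in $\K$. The function $f_r\circ\alpha_{s-r}^{-1}$ has the same $L^2$ norm as $f_r$, and it vanishes outside a set of measure $|A_r|$. By Minkowski's integral inequality and the induction hypothesis,
\[
\|(f*g)_s\|_{L^2(\K)}\leq c_{N-1}^{1/2}\,(\varphi*\psi)(s),
\]
where
\[
\varphi(r):=|A_r|^{\frac14}\|f_r\|_2\qquad\text{and}\qquad\psi(r):=|B_r|^{\frac14}\|g_r\|_2.
\]
H\"older's inequality with exponents $3$ and $3/2$ shows that
\[
\int_\R\varphi^{\frac43}\leq\Big(\int_\R|A_r|\,dr\Big)^{\frac13}\Big(\int_\R\|f_r\|_2^2\,dr\Big)^{\frac23}.
\]
That is, $\|\varphi\|_{4/3}^2\leq|A|^{1/2}\|f\|_2^2$. In the same way, $\|\psi\|_{4/3}^2\leq|B|^{1/2}\|g\|_2^2$. Now \eqref{eq:Young} yields \eqref{eq:conv}, because $c_N=\frac4{3\sqrt3}c_{N-1}$.
\end{proof}

In the second induction, the parameter $\theta$ is passed on without any loss. The argument is one step of the Knothe-Gromov proof of the Euclidean isoperimetric inequality \cite{Kn,Gr}.

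\begin{lemma}\label{l:slice}
Let $\G$ be a Carnot group. Assume that $X_2,\ldots,X_r$ generate a subgroup $\K$ of codimension one, which is then a Carnot group of homogeneous dimension $d=Q-1$. Normalize the Haar measures so that $(s,h)\mapsto\exp(sX_1)h$ is measure-preserving from $\R\times\K$ to $\G$. If \eqref{eq:iso} holds in $\K$ for some $\theta>0$, with $d$ in place of $Q$, then it holds in $\G$ with the same $\theta$.
\end{lemma}

\begin{proof}
We work in the coordinates $(s,h)$. The fields $X_2,\ldots,X_r$ are tangent to the slices $\{s\}\times\K$, where they are the horizontal fields of $\K$. The field $X_1$ is divergence-free and satisfies $X_1s=1$.

Let $E\subset\G$ be nonempty, bounded and open, with smooth boundary. Its slices $E_s$ have smooth boundary for almost every $s$ by Sard's theorem. Put $m(s):=|E_s|$. For a smooth function $\chi:\R\to[-1,1]$, we have on $\partial E$ that
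\[
\Big(\sum_{j\geq1}\langle X_j,\nn\rangle^2\Big)^{\frac12}\geq\chi(s)\langle X_1,\nn\rangle+\sqrt{1-\chi(s)^2}\,\Big(\sum_{j\geq2}\langle X_j,\nn\rangle^2\Big)^{\frac12}.
\]
We integrate this over $\partial E$. The divergence theorem turns the first term on the right into $\int\chi'm\,ds$. The coarea formula on $\partial E$ turns the second into $\int\sqrt{1-\chi^2}\,P(E_s)\,ds$, where $P(E_s)$ is the perimeter in $\K$. By the hypothesis on $\K$,
\begin{equation}\label{eq:chi}
P(E)\geq\int_{\{m>0\}}m\,\Big[\chi'+d\sqrt{1-\chi^2}\,\Big(\frac{\theta\omega_d}{m}\Big)^{\frac1d}\Big]\,ds.
\end{equation}
Since $m$ is bounded and has bounded support, mollification extends \eqref{eq:chi} to all locally absolutely continuous $\chi:\R\to[-1,1]$.

Recall that $\omega_d\int_{-1}^1(1-u^2)^{d/2}\,du=\omega_Q$. So we can define $\chi$ by
\[
\omega_d\int_{-1}^{\chi(s)}(1-u^2)^{\frac d2}\,du=\frac{\omega_Q}{|E|}\int_{-\infty}^sm.
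\]
This function is a composition of two nondecreasing absolutely continuous functions, and therefore it is itself nondecreasing and absolutely continuous. It satisfies $\omega_d(1-\chi^2)^{d/2}\chi'=\omega_Qm/|E|$ almost everywhere. The bracket in \eqref{eq:chi} is a sum of $Q=d+1$ nonnegative terms whose product is
\[
\chi'\,(1-\chi^2)^{\frac d2}\,\frac{\theta\omega_d}{m}=\frac{\theta\omega_Q}{|E|}.
\]
By the arithmetic-geometric mean inequality, the bracket is at least $Q(\theta\omega_Q/|E|)^{1/Q}$. As $\int m=|E|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iso}]
We induct on $Q$, starting from Corollary \ref{c:isoH1}. If $k\geq1$, we apply Lemma \ref{l:slice} with $\K=\He^n\times\R^{k-1}$. If $k=0$ and $n\geq2$, we apply it with $\K=\{x_1=0\}$, which is isomorphic to $\He^{n-1}\times\R$. In both cases, Lebesgue measure has the required normalization.
\end{proof}

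\begin{remark}\label{r:Pansu}
The cylinder $C=\{|(x,y)|<1,\ 0<t<1\}\subset\He^n$ has $|C|=\omega_{2n}$ and $P(C)\leq(2n+1)\omega_{2n}$. After rounding its edges, we see that \eqref{eq:iso} cannot hold in $\He^n$ with any $\theta$ larger than $\omega_{2n}/\omega_{2n+2}=(n+1)/\pi$. Consequently, the optimal isoperimetric constant of $\He^n$ exceeds the one in \eqref{eq:iso} by at most the factor
\[
\Big(\frac{n+1}{\pi\theta}\Big)^{\frac1{2n+2}}=1+O\Big(\frac{\log n}{n}\Big).
\]
The cylinder has a larger isoperimetric ratio than the set proposed by Pansu, so the same is true of the conjectured constant.
\end{remark}

\section{Faber-Krahn inequalities in Carnot groups}\label{s:FK}

From now on we abbreviate $q:=Q/2$ and $\calW:=\calW(\G)$. The next lemma is the Plancherel formula for the sub-Laplacian, see \cite{Ch1}. We include the short proof in order to identify the constant.

\begin{lemma}\label{l:Plancherel}
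Let $F$ be a bounded Borel function on $[0,\infty)$ with compact support. Then there is $k_F\in L^2(\G)$ such that $F(L)f=f*k_F$ for $f\in L^1\cap L^2$. The spectral measure of $k_F$ with respect to $L$ is $\calW F(\lambda)^2\,d(\lambda^q)$. In particular,
\[
\|k_F\|_2^2=\calW\int_0^\infty F^2\,d(\lambda^q)\qquad\text{and}\qquad\|\nabla k_F\|_2^2=\calW\int_0^\infty\lambda F^2\,d(\lambda^q).
\]
\end{lemma}

\begin{proof}
Put $H(\lambda):=F(\lambda)e^\lambda$ and $k_F:=H(L)p_1$. The bounded operator $H(L)$ commutes with left translations, so $F(L)f=H(L)(f*p_1)=f*k_F$. For $t\geq0$,
\[
\langle e^{-tL}p_1,p_1\rangle=p_{t+2}(0)=\calW\int_0^\infty e^{-(t+2)\lambda}\,d(\lambda^q).
\]
By the uniqueness of Laplace transforms, the spectral measure of $p_1$ is $\calW e^{-2\lambda}\,d(\lambda^q)$. Multiplying it by $H^2$ gives the claim.
\end{proof}

The following theorem links the convolution estimate to the Pleijel constant. The spectral truncation in its proof goes back to Berezin \cite{Ber} and Li and Yau \cite{LY}. They bound the spectral density of a function pointwise, whereas we bound it in $L^2$. The Weyl constant appears on its own and never has to be computed.

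\begin{thm}\label{t:FK}
Let $\G$ be a Carnot group of dimension $N\geq3$. Then
\[
\gamma(\G)\leq\frac{c_N}{D(q)},\qquad\text{where }D(q):=\frac{2(q+1)}{q+2}\Big(\frac{q}{q+2}\Big)^q.
\]
\end{thm}

\begin{proof}
Let $\Omega$ be open with finite measure, and let $f\in C_c^\infty(\Omega)$ with $\|f\|_2=1$. Put $\eta:=\|\nabla f\|_2^2$ and $\check f(x):=f(x^{-1})$. For $\Lambda>0$, consider $F(\lambda):=(\Lambda-\lambda)_+$. By the spectral theorem and Lemma \ref{l:Plancherel},
\begin{align*}
\Lambda-\eta\leq\langle F(L)f,f\rangle&=\int_\G k_F(z)\int_\G f(y)f(yz)\,dy\,dz\\
&=\int_\G k_F\,(\check f*f)\leq\|k_F\|_2\,\|\check f*f\|_2.
\end{align*}
Inversion preserves the Haar measure, so Theorem \ref{t:conv} gives $\|\check f*f\|_2^2\leq c_N|\Omega|$. On the other hand,
\[
\|k_F\|_2^2=\calW\int_0^\Lambda(\Lambda-\lambda)^2\,d(\lambda^q)=\frac{2\calW\Lambda^{q+2}}{(q+1)(q+2)}.
\]
We choose $\Lambda:=\eta(q+2)/q$, so that $\Lambda-\eta=2\Lambda/(q+2)$. Then
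\[
\frac{4\Lambda^2}{(q+2)^2}\leq\frac{2\calW\Lambda^{q+2}}{(q+1)(q+2)}\,c_N|\Omega|,
\]
which is the same as $D(q)\leq c_N\calW\,\eta^q|\Omega|$. Taking the infimum over $f$ and $\Omega$, we conclude that $D(q)\leq c_N\calW\calF(\G)$.
\end{proof}

In Heisenberg groups, the isoperimetric inequality gives a better bound. The following symmetrization argument is standard, and it is also used in \cite{FH}.

\begin{lemma}\label{l:sym}
If \eqref{eq:iso} holds in $\G$, then $\calF(\G)\geq\theta\,\omega_Q\,j_{q-1}^Q$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\Omega)$, $E_s:=\{|f|>s\}$ and $\mu(s):=|E_s|$. By Sard's theorem, $E_s$ has smooth boundary for almost every $s>0$. Let $f^\sharp$ be the radial nonincreasing function on $\R^Q$ with distribution function $\mu$. For $0<a<b$, the coarea formula gives $\int_a^bP(E_s)\,ds\leq\|\nabla f\|_\infty(\mu(a)-\mu(b))$. Together with \eqref{eq:iso}, this shows that $f^\sharp$ is Lipschitz. By the coarea formula, the Cauchy-Schwarz inequality and \eqref{eq:iso},
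\[
\int_\G|\nabla f|^2\geq\int_0^{\|f\|_\infty}\frac{P(E_s)^2}{-\mu'(s)}\,ds\geq\theta^{\frac2Q}\int_0^{\|f\|_\infty}\frac{Q^2\omega_Q^{2/Q}\mu(s)^{2-2/Q}}{-\mu'(s)}\,ds.
\]
The last integral is the Euclidean Dirichlet energy of $f^\sharp$. This function vanishes outside a ball of volume $|\Omega|$, whose first eigenvalue is $j_{q-1}^2(\omega_Q/|\Omega|)^{2/Q}$. Since $\|f^\sharp\|_2=\|f\|_2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $N=2$, then $\G=\R^2$, and $\gamma(\R^2)=4/j_0^2<0.7<\gamma_2$. Let $N\geq3$. The function $D$ is decreasing, because
\[
(\log D)'(q)=\frac1{q+1}+\frac1{q+2}-\int_q^{q+2}\frac{dx}x<0.
\]
Its limit at infinity is $2/e^2$. Hence Theorem \ref{t:FK} implies
\begin{equation}\label{eq:exp}
\gamma(\G)\leq\frac{e^2}2\,c_N\leq3\cdot0.77^N.
\end{equation}
It remains to check that $\gamma(\G)\leq0.84$.

If $N\geq5$, then $\gamma(\G)\leq\frac{e^2}2c_5<0.802$ by \eqref{eq:exp}.

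If $N=4$, then $\dim V_1\geq2$ forces $Q\leq2+2+3=7$. We have $c_4<0.2818$ and $D(7/2)=\frac{18}{11}(\frac7{11})^{7/2}>0.3363$. So Theorem \ref{t:FK} gives $\gamma(\G)<0.838$.

If $N=3$, then either $\G=\R^3$ and $\gamma(\G)=9/(2\pi^2)<0.46$, or $\G$ is isometrically isomorphic to $\He^1$. The formula of Gaveau \cite{Ga} and Hulanicki \cite{Hu} for the heat kernel of $\He^n$ reads, in our normalization,
\begin{equation}\label{eq:heat}
p_1(0)=\frac1{2\pi}\int_\R\Big(\frac{\tau}{4\pi\sinh\tau}\Big)^n\,d\tau.
\end{equation}
For $n=1$ this equals $1/16$, and so $\calW(\He^1)=1/32$. By Corollary \ref{c:isoH1}, Lemma \ref{l:sym} and the bound $j_1>3.83$,
\[
\calF(\He^1)\geq\frac{7\pi^4}{3840}\,j_1^4>38.2.
\]
Thus $\gamma(\He^1)<32/38.2<0.838$.
\end{proof}

\begin{remark}
Theorem \ref{t:FK} gives a second proof that $\gamma(\He^1)<1$, with the weaker bound $c_3/D(2)=0.976$. For the groups \eqref{eq:four}, formula \eqref{eq:heat}, Theorem \ref{t:iso} and Lemma \ref{l:sym} lead to the following values.
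\[
\begin{array}{c|cccc}
\G&\He^1&\He^2&\He^3&\He^1\times\R\\ \hline
1/\calW(\G)&32&576\pi&24576\pi^2/(12-\pi^2)&60\pi\\
\text{upper bound for }\gamma(\G)&0.84&0.54&0.29&0.55
\end{array}
\]
\end{remark}

\section{Applications to nodal domains}\label{s:nodal}

In this section we deduce Theorem \ref{t:nodal} from Theorem \ref{t:main} by Pleijel's argument. The two lemmas below are well known, see \cite{EL,FH}. We supply proofs to make clear that no regularity of $\partial\Omega$ is needed.

\begin{lemma}[Weyl's law]\label{l:Weyl}
Let $\Omega\subset\G$ be open with $0<|\Omega|<\infty$. Then the Dirichlet spectrum of $\Omega$ is discrete, and
\[
\lim_{\Lambda\to\infty}\Lambda^{-q}\,\#\{i:\lambda_i(\Omega)<\Lambda\}=\calW|\Omega|.
\]
\end{lemma}

\begin{proof}
Let $F(\lambda):=(\Lambda-\lambda)_+^{1/2}$. The operator $F(L):L^2(\Omega)\to L^2(\G)$ has the kernel $k_F(y^{-1}x)$, so the square of its Hilbert-Schmidt norm is $|\Omega|\,\|k_F\|_2^2$. Hence every finite $L^2$-orthonormal family $f_i\in S_0(\Omega)$ satisfies
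\begin{equation}\label{eq:Berezin}
\sum_i\big(\Lambda-\|\nabla f_i\|_2^2\big)\leq\sum_i\|F(L)f_i\|_2^2\leq\calW|\Omega|\,\frac{\Lambda^{q+1}}{q+1}.
\end{equation}
By the min-max principle, the spectrum is discrete. Moreover, $R(\Lambda):=\sum_i(\Lambda-\lambda_i(\Omega))_+$ is bounded by the right-hand side of \eqref{eq:Berezin}.

For a lower bound, let $k$ be the kernel from Lemma \ref{l:Plancherel} for $\1_{[0,\Lambda]}$. Take $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq1$, and define $\phi_y(x):=\chi(x)k(y^{-1}x)$. Then $\phi_y\in S_0(\Omega)$. If $(u_i)$ is an orthonormal basis of eigenfunctions, then
\[
\int_\G\langle u_i,\phi_y\rangle^2\,dy=\|\1_{[0,\Lambda]}(L)(\chi u_i)\|_2^2\leq1.
\]
It follows that
\begin{align*}
R(\Lambda)&\geq\int_\G\big(\Lambda\|\phi_y\|_2^2-\|\nabla\phi_y\|_2^2\big)\,dy\\
&=\|\chi\|_2^2\big(\Lambda\|k\|_2^2-\|\nabla k\|_2^2\big)-\|\nabla\chi\|_2^2\|k\|_2^2\\
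&=\calW\|\chi\|_2^2\,\frac{\Lambda^{q+1}}{q+1}-\calW\|\nabla\chi\|_2^2\,\Lambda^q.
\end{align*}
The cross terms vanish in the second line because $\int\chi X_j\chi=0$. Letting first $\Lambda\to\infty$ and then $\chi\nearrow\1_\Omega$, we find that $\Lambda^{-q-1}R(\Lambda)\to\calW|\Omega|/(q+1)$. The function $R$ is convex, and its left derivative is the counting function in the statement. So the asymptotics may be differentiated.
\end{proof}

\begin{lemma}\label{l:nodal}
If $U$ is a nodal domain of a Dirichlet eigenfunction $u$ on $\Omega$ with eigenvalue $\lambda$, then $\lambda_1(U)\leq\lambda$.
\end{lemma}

\begin{proof}
We may assume that $u>0$ in $U$. For $\varepsilon>0$, the function $w_\varepsilon:=(u-\varepsilon)_+\1_U$ is locally Lipschitz in $\Omega$. Choose $\varphi_i\in C_c^\infty(\Omega)$ converging to $u$ in $S_0(\Omega)$. The functions $\min\{w_\varepsilon,(\varphi_i)_+\}$ are Lipschitz and have compact support in $U$. They are bounded in $S_0(U)$, and they converge to $w_\varepsilon$ in $L^2$. Hence $w_\varepsilon\in S_0(U)$.

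Letting $\varepsilon\to0$, we see that $w:=u\1_U$ belongs to $S_0(U)$ and that $\nabla w=\1_U\nabla u$. Testing the eigenvalue equation with $w$ gives $\|\nabla w\|_2^2=\lambda\|w\|_2^2$.
\end{proof}

We now describe the setting of the second part of Theorem \ref{t:nodal}. Let $M$ be a closed connected manifold with a smooth positive measure $\mu$, and let $X_1,\ldots,X_r$ be smooth vector fields satisfying H\"ormander's condition. The sub-Laplacian $\sum_jX_j^*X_j$ on $L^2(\mu)$ is called \emph{equiregular} if, for every $i$, the span at $x$ of the brackets of length at most $i$ has a dimension independent of $x\in M$. In this case the nilpotent approximation at $x$ is a Carnot group $\G_x$ with $\dim\G_x=\dim M$. It inherits a scalar product from the fields $X_j$ and a Haar measure from $\mu$. The main result of the first part of \cite{FH} is the following.

\begin{thm}[Frank and Helffer]\label{t:FH}
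The eigenfunctions of an equiregular sub-Laplacian on a closed connected manifold $M$ satisfy
\[
\limsup_{k\to\infty}\frac{\nu_k}{k}\leq\Big(\int_M\calF(\G_x)^{-1}\,d\mu(x)\Big)\Big(\int_M\calW(\G_x)\,d\mu(x)\Big)^{-1}.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:nodal}]
Let $\Omega\subset\G$ be open with positive and finite measure, and write $\lambda_k=\lambda_k(\Omega)$. By Lemma \ref{l:nodal} and the definition of $\calF(\G)$, every nodal domain of an eigenfunction with eigenvalue $\lambda_k$ has measure at least $\calF(\G)\lambda_k^{-q}$. The nodal domains are disjoint, so
\[
\nu_k\leq\frac{|\Omega|\,\lambda_k^q}{\calF(\G)}.
\]
By Lemma \ref{l:Weyl}, we have $k>\#\{i:\lambda_i<\lambda_k\}=(1+o(1))\,\calW|\Omega|\lambda_k^q$ as $k\to\infty$. Hence $\limsup_k\nu_k/k\leq\gamma(\G)$, and the first assertion follows from Theorem \ref{t:main}.

On a manifold, Theorem \ref{t:main} gives $\calF(\G_x)^{-1}\leq\gamma_N\calW(\G_x)$ for every $x\in M$. Inserting this into Theorem \ref{t:FH} proves the second assertion.
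\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} W. Beckner. Inequalities in Fourier analysis. \emph{Ann. of Math. (2)}, 102:159--182, 1975.

\bibitem{BM} P. B\'erard and D. Meyer. In\'egalit\'es isop\'erim\'etriques et applications. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 15:513--541, 1982.

\bibitem{Ber} F. A. Berezin. Covariant and contravariant symbols of operators. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 36:1134--1167, 1972.

\bibitem{BL} H. J. Brascamp and E. H. Lieb. Best constants in Young's inequality, its converse, and its generalization to more than three functions. \emph{Advances in Math.}, 20:151--173, 1976.

\bibitem{CDPT} L. Capogna, D. Danielli, S. D. Pauls, and J. T. Tyson. \emph{An introduction to the Heisenberg group and the sub-Riemannian isoperimetric problem}. Birkh\"auser, Basel, 2007.

\bibitem{Ch1} M. Christ. $L^p$ bounds for spectral multipliers on nilpotent groups. \emph{Trans. Amer. Math. Soc.}, 328:73--81, 1991.

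\bibitem{Ch2} M. Christ. On Young's inequality for Heisenberg groups. arXiv:1706.02005, 2017.

\bibitem{De} P. Delsarte. An algebraic approach to the association schemes of coding theory. \emph{Philips Res. Rep. Suppl.}, 10, 1973.

\bibitem{Dr} S. W. Drury. $L^p$ estimates for the X-ray transform. \emph{Illinois J. Math.}, 27:125--129, 1983.

\bibitem{EL} S. Eswarathasan and C. Letrouit. Nodal sets of eigenfunctions of sub-Laplacians. \emph{Int. Math. Res. Not. IMRN}, 2023.

\bibitem{FP} K. F\"assler and A. Pinamonti. Loomis-Whitney inequalities in Heisenberg groups. \emph{Math. Z.}, 301:1983--2010, 2022.

\bibitem{Fo} G. B. Folland. Subelliptic estimates and function spaces on nilpotent Lie groups. \emph{Ark. Mat.}, 13:161--207, 1975.

\bibitem{FH} R. L. Frank and B. Helffer. On Courant and Pleijel theorems for sub-Riemannian Laplacians. \emph{J. \'Ec. polytech. Math.}, 12:1083--1160, 2025.

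\bibitem{GRR} A. Garsia, E. Rodemich, and H. Rumsey. On some extremal positive definite functions. \emph{J. Math. Mech.}, 18:805--834, 1969.

\bibitem{Ga} B. Gaveau. Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents. \emph{Acta Math.}, 139:95--153, 1977.

\bibitem{Gr} M. Gromov. Isoperimetric inequalities in Riemannian manifolds. Appendix to V. D. Milman and G. Schechtman, \emph{Asymptotic theory of finite dimensional normed spaces}. Springer, Berlin, 1986.

\bibitem{Hu} A. Hulanicki. The distribution of energy in the Brownian motion in the Gaussian field and analytic-hypoellipticity of certain subelliptic operators on the Heisenberg group. \emph{Studia Math.}, 56:165--173, 1976.

\bibitem{JL} D. Jerison and J. M. Lee. Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem. \emph{J. Amer. Math. Soc.}, 1:1--13, 1988.

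\bibitem{KR} A. Klein and B. Russo. Sharp inequalities for Weyl operators and Heisenberg groups. \emph{Math. Ann.}, 235:175--194, 1978.

\bibitem{Kn} H. Knothe. Contributions to the theory of convex bodies. \emph{Michigan Math. J.}, 4:39--52, 1957.

\bibitem{LY} P. Li and S.-T. Yau. On the Schr\"odinger equation and the eigenvalue problem. \emph{Comm. Math. Phys.}, 88:309--318, 1983.

\bibitem{LL} E. H. Lieb and M. Loss. \emph{Analysis}. American Mathematical Society, Providence, RI, second edition, 2001.

\bibitem{MZ} S.-C. Mao and Y. Zhang. Loomis-Whitney inequalities on Reiter-Heisenberg groups. arXiv:2609.10091, 2026.

\bibitem{Ni} O. A. Nielsen. Sharpness in Young's inequality for convolution products. \emph{Canad. J. Math.}, 46:1287--1298, 1994.

\bibitem{Pa} P. Pansu. Une in\'egalit\'e isop\'erim\'etrique sur le groupe de Heisenberg. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 295:127--130, 1982.

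\bibitem{Pl} \AA. Pleijel. Remarks on Courant's nodal line theorem. \emph{Comm. Pure Appl. Math.}, 9:543--550, 1956.

\bibitem{Qiu} Y. Qiu. A note on the Pleijel theorem for H-type groups. Preprint, 2025.

\bibitem{Zh} Y. Zhang. Loomis-Whitney inequalities on corank 1 Carnot groups. \emph{Ann. Fenn. Math.}, 49:437--459, 2024.

\end{thebibliography}

\end{document}
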